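\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\O{{\mathcal O}}
\def\A{{\mathcal A}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\M{{\mathcal M}}
\def\T{{\mathcal T}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\title[Ruled surfaces and their minimal sections]{Higher syzygies of ruled surfaces and of their minimal sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

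\begin{document}

\begin{abstract}
Let $X$ be a ruled surface with invariant $e\geq0$ over a curve of genus $g\geq2$. Let $L\equiv aC_0+bf$ with $a\geq1$ and $d=b-ae\geq 2g+1$. We compare the syzygies of $X$ with those of the minimal section $C_0$ below Green's bound $d\geq 2g+1+p$. We express the Betti number $k_{p,2}$ of $X$ in terms of the Betti numbers of $C_0$ whenever $d\geq 2g+1+p-\max\{\lceil e/2\rceil,e-g+1\}$, and we show that this range is optimal for all $g$, $e$ and $d$. For $d\geq 2g+p-e/2$ we prove that $L$ satisfies property $N_p$ if and only if its restriction to every minimal section does. The first cases settle Park's two conjectures on ruled surfaces with $e\geq0$, one of which needs a correction when $e=0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article asks how much of the minimal free resolution of an irrational ruled surface is determined by a minimal section. For an ample and base point free line bundle $L$ on a smooth projective variety $X$, put $V=H^0(X,L)$ and $R=\bigoplus_{q}H^0(X,L^q)$. The graded Betti numbers of $(X,L)$ are
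\[
k_{i,j}(X,L)=\dim\Tor_i^{\Sym V}(R,\C)_{i+j}.
\]

\begin{definition}[Green--Lazarsfeld]
$L$ satisfies \emph{property $N_p$} if $k_{i,j}(X,L)=0$ whenever $i\leq p$ and $j\geq2$.
\end{definition}

Thus $N_0$ is projective normality, and $N_1$ adds that the ideal is generated by quadrics. The model for our results is the following theorem on curves.

\begin{theorem}[Green \cite{Green}, Green--Lazarsfeld \cite{GL}]\label{thm:GL}
Let $A$ be a line bundle on a smooth curve $C$ of genus $g\geq2$. If $\deg A\geq2g+1+p$, then $A$ satisfies $N_p$. If $\deg A=2g+p$ and $p\geq1$, then $A$ fails $N_p$ exactly when $C$ is hyperelliptic or $H^0(C,A-K_C)\neq0$.
\end{theorem}

Our notation for ruled surfaces is that of \cite[V.2]{H}. Let $\pi:X=\P_C(\E)\to C$ be a ruled surface over a curve of genus $g\geq2$, with $\E$ normalized, $\mathfrak e=\det\E$ and $e=-\deg\mathfrak e$. Let $f$ be a fibre and $C_0$ a section with $\O_X(C_0)=\O_X(1)$. \emph{We assume throughout that $e\geq0$.} A \emph{minimal section} is a section of self-intersection $-e$. The only one is $C_0$, unless $e=0$ and $\E$ is decomposable. We fix $L\equiv aC_0+bf$ with $a\geq1$ and write
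\[
L_C=L|_{C_0},\qquad d=\deg L_C=b-ae.
\]

Building on work of Butler \cite{Butler}, Park proved the following. Parts (1) and (2) appear in \cite{P1} for $a\geq p+2$ and in \cite{P2} for all $a\geq1$.

\begin{theorem}[Park, {\cite[Theorem 1.8]{P1}, \cite[Theorem 1.2]{P2}}]\label{thm:Park}\
\begin{enumerate}
\item If $e\leq g-3$ and $d\geq3g-1-e+p$, then $L$ satisfies $N_p$.
\item If $e\geq g-2$ and $d\geq2g+1+p$, then $L$ satisfies $N_p$.
\item If $e\geq g-1$, $a\geq p+3$ and $d=2g+p$, then $L$ satisfies $N_p$ if and only if $L_C$ does.
\end{enumerate}
\end{theorem}

Conjectures 1 and 2 of \cite[\S4]{P1} predict that (2) and (3) hold for all $e\geq0$ and $a\geq1$. The broader expectation that $C_0$ decides property $N_p$ is raised in \cite{P2}. That paper shows that $N_p$ passes from $L$ to $L_C$ if $d\geq\max\{2g+1,\frac32g+p\}$. The slope estimate used there gives the converse when $d\geq2g+1$ and
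\[
d+e>2g-2+\frac{(p+1)d}{d-g}.
\]
For large $p$ and $d\leq 2g+1+p$, this forces $e\geq g-2$. Normal generation is studied further in \cite{P3}, and the case $e<0$ in \cite{CP}.

Our first result compares the Betti numbers themselves, and finds the exact range in which this can be done. Put
\[
\gamma=\max\{\lceil e/2\rceil,\ e-g+1\}.
\]

\begin{theorem}\label{thm:betti}
$(1)$ Assume that $L_C$ is nonspecial and base point free, as it is when $d\geq2g$. If $p\geq0$ and
\[
d\geq2g+1+p-\gamma,
\]
then $k_{p,j}(X,L)=0$ for $j\geq3$, and
\begin{equation}\label{eq:formula}
k_{p,2}(X,L)=\sum_{m=0}^p\binom hm\,k_{p-m,2}(C,L_C),
\end{equation}
where $h=h^0(X,L-C_0)=a(d-g+1)+e\binom{a+1}2$.

$(2)$ The bound is optimal. For all $g\geq2$, $e\geq0$ and $d\geq2g+1$ there is a pair $(X,L)$ with these invariants, and with $a=1$, for which \eqref{eq:formula} fails when $d=2g+p-\gamma$.
\end{theorem}

Since the Hilbert function of $R$ is known, part (1) determines $k_{i,j}(X,L)$ for all $i\leq p$ and all $j$. For property $N_p$ we can go one step further when $e$ is even.

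\begin{theorem}\label{thm:main}
Assume that
\[
d\geq\max\Big\{2g+1,\ 2g+p-\frac e2\Big\}.
\]
Then $L$ satisfies $N_p$ if and only if its restriction to every minimal section satisfies $N_p$.
\end{theorem}

Compared with Theorem \ref{thm:Park}(3), the lower bounds on $e$ and $a$ are gone, and $d$ may lie as far as $e/2$ below $2g+p$. The cases $d\geq2g+p$ answer Park's two conjectures.

\begin{corollary}\label{cor:conj}
$(1)$ If $d\geq2g+1+p$, then $L$ satisfies $N_p$.

$(2)$ If $d=2g+p$ and $p\geq1$, then $L$ fails $N_p$ if and only if $C$ is hyperelliptic or $H^0(\Sigma,L|_\Sigma-K_\Sigma)\neq0$ for some minimal section $\Sigma$.
\end{corollary}

\begin{corollary}\label{cor:allp}
Assume that $d\geq\max\{2g+1,3g-3-e\}$. Then, for every $p$, the bundle $L$ satisfies $N_p$ if and only if its restriction to every minimal section does.
\end{corollary}

\begin{remark}
Conjecture 2 of \cite{P1} involves only $C_0$. By Corollary \ref{cor:conj} it is true as stated if $e>0$ or $\E$ is indecomposable. It can fail for $\E=\O_C\oplus\mathfrak e$ with $e=0$. There $aC_0+\mathfrak bf$ restricts to $\mathfrak b+a\mathfrak e$ and to $\mathfrak b$ on the two minimal sections, and these can be any two line bundles of degree $2g+p$. For a counterexample take $C$ nonhyperelliptic with $g\geq p+3$, $\mathfrak b-K_C$ effective, and $\mathfrak b+a\mathfrak e$ general.
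\end{remark}

As in \cite{P1,P2}, we start from Koszul cohomology and restriction to $C_0$. This shows that the left side of \eqref{eq:formula} is at least the right side. For the opposite inequality we apply, fibre by fibre, the standard degeneration of a rational normal curve to a chain of lines. The Koszul complex then splits according to the number of factors that vanish on $C_0$. If there are many such factors, we use general points of $C$, in a multilinear variant of the method of \cite{Green,GL}. If there are few, we use a vanishing theorem for two kernel bundles, which we deduce from a theorem of Rathmann \cite{Ra}.

The tools are collected in \S2, and the theorems are proved in \S3. In \S4 we state what remains open.

\section{Preliminary}

\subsection{Notations and Conventions}
We work over $\C$. Line bundles are written additively or multiplicatively, as convenient. We put $K=K_C$, and $C^{(u)}$ is the variety of effective divisors of degree $u$ on $C$. We write
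\[
n=p+2,\qquad c=2g+1+p-d,\qquad\text{so that}\qquad d=2g-1+n-c.
\]
For a graded $\Sym V$-module $N$, the Koszul group $K_{i,j}(N,V)$ is $\Tor_i(N,\C)_{i+j}$. In particular $K_{p,2}(N,V)$ is the cohomology at $q=2$ of the Koszul complex $(\wedge^{n-q}V\otimes N_q)_q$.

\subsection{Kernel bundles on a curve}
For a globally generated bundle $\F$ on $C$, let $\M_\F$ be the kernel of $H^0(\F)\otimes\O_C\to\F$. Let $\mu^-$ denote the least slope of a quotient bundle. We use the following facts from \cite[\S\S1--2]{Butler}. The function $\mu^-$ is additive on tensor products, and $\mu^-(\wedge^k\F)\geq k\mu^-(\F)$. If $\mu^-(\F)>2g-2$, then $H^1(\F)=0$. Finally, Butler's theorem gives
\begin{equation}\label{eq:butler}
\mu^-(\F)\geq2g\ \Longrightarrow\ \mu^-(\M_\F)\geq-2.
\end{equation}

\begin{lemma}\label{lem:quotient}
Let $B$ be a nonspecial base point free line bundle, and let $0\leq k\leq\deg B-g$. Put $j=\deg B-g-k$, and let $U\subset C^{(j)}$ be dense and open. Then $\wedge^k\M_B$ is a quotient of a direct sum of line bundles $B^{-1}(Z)$ with $Z\in U$. In particular $\mu^-(\wedge^k\M_B)\geq-g-k$.
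\end{lemma}

\begin{proof}
Take $h^0(B)=j+k+1$ general points, and let $Z$ run over their subsets with $j$ elements. The lines $\wedge^{k+1}H^0(B-Z)$ span $\wedge^{k+1}H^0(B)$. On such a line the Koszul surjection $\wedge^{k+1}H^0(B)\otimes B^{-1}\to\wedge^k\M_B$ vanishes along $Z$, so it extends to $B^{-1}(Z)$.
\end{proof}

A line bundle is \emph{$(i-1)$-very ample} if every $D\in C^{(i)}$ imposes independent conditions on its sections.

\begin{theorem}[Rathmann, {\cite[Theorem 1.2]{Ra}}]\label{thm:Rathmann}
Let $i\geq1$. Let $A$ be very ample and $B$ be $(i-1)$-very ample, with $H^1(A)=H^1(A-B)=0$. Then
\[
K_{i-1,1}\Big(\bigoplus_qH^0(B+qA),\,H^0(A)\Big)=0.
\]
\end{theorem}

A stronger form is proved in \cite{NP}. When $B$ is nonspecial, the group in the theorem equals $H^1(C,\wedge^i\M_A\otimes B)$. We also need a standard necessary condition for $N_p$.

\begin{lemma}\label{lem:secant}
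If a line bundle $A$ of degree $d\geq2g+1$ satisfies $N_p$ and $c\geq1$, then $C$ is not hyperelliptic and $2c\leq3g-1-d$.
\end{lemma}

\begin{proof}
Since $1\leq d-2g\leq p$, the first claim follows from Theorem \ref{thm:GL}. Suppose that $2c\geq3g-d$, that is, $n+c-1\geq g$. Then the difference map $C^{(n)}\times C^{(c-1)}\to\Pic^{n-c+1}C$ is surjective, so $A-K\sim Y-Y'$ with $Y,Y'$ effective and $\deg Y=p+2$. As $H^1(A-Y)\neq0$, the bundle $A$ is not $(p+1)$-very ample. But on a curve of positive genus $N_p$ implies $(p+1)$-very ampleness, by \cite[Theorem 1.1]{EGHP}.
\end{proof}

\subsection{Ruled Surfaces}
Put $\delta=-\mathfrak e$, a line bundle of degree $e$. For $0\leq l\leq a$ put
\[
L_l=L_C+l\delta,\qquad V_l=H^0(C,L_l).
\]
The bundle $\pi_*L^q$ is filtered by the subbundles $\pi_*(L^q(-tC_0))$, with successive quotients $qL_0+t\delta$ for $0\leq t\leq qa$. For the rest of \S2 we assume
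\begin{equation}\label{eq:standing}
L_0\text{ is nonspecial and base point free, and }d+e\geq2g+1.
\end{equation}
For $q\geq1$ all these quotients are then nonspecial and base point free. Hence $L$ is ample and base point free.

\begin{lemma}\label{lem:restriction}
We have $k_{i,j}(X,L)=0$ for $j\geq3$. For every $p$, the left side of \eqref{eq:formula} is at least the right side. In particular, if $L$ satisfies $N_p$, then so does $L_C$.
\end{lemma}

\begin{proof}
Let $\G$ be $\O_X$ or $\O_X(-C_0)$. The filtration gives $H^1(\G\otimes L^q)=0$ for $q\geq1$. Also $H^2(\G)=0$, because $R^1\pi_*\G=0$. Thus $\G$ is $2$-regular with respect to $L$. So the modules $R$ and $N=\bigoplus_qH^0(L^q(-C_0))$ have $K_{i,j}=0$ for $j\geq3$, and $R/N=R_C:=\bigoplus_qH^0(L_C^q)$. Since $K_{p-1,3}(N,V)=0$, the group $K_{p,2}(R,V)$ surjects onto
\[
K_{p,2}(R_C,V)\cong\bigoplus_m\wedge^mH^0(L-C_0)\otimes K_{p-m,2}(R_C,V_0).
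\]
Finally, $k_{i,j}(C,L_C)=0$ for $j\geq3$ because $L_C$ is nonspecial.
\end{proof}

\subsection{Two degenerations}
In $P=\C[y_0,\dots,y_a]$ consider the ideals
\[
J_1=(y_iy_j: j-i\geq2),\qquad J_2=(y_1,\dots,y_{a-1})^2.
\]
Let $J$ be either one. For $0\leq t\leq qa$ there is exactly one monomial $y^\alpha\notin J$ with $\sum\alpha_l=q$ and $\sum l\alpha_l=t$. So $P/J$ has Hilbert function $qa+1$. It is Cohen--Macaulay of dimension two: $P/J_1$ is the Stanley--Reisner ring of a path, and $P/J_2$ is free over $\C[y_0,y_a]$. Its Artinian reduction therefore vanishes in degree two, and
\begin{equation}\label{eq:linear}
\Tor^P_i(P/J,\C)\text{ lies in degree }i+1\text{ for every }i\geq1.
\end{equation}
Write $L^\alpha=\bigotimes_lL_l^{\alpha_l}$. Let $\A^J=\bigoplus_{y^\alpha\notin J}L^\alpha$, viewed as a quotient algebra of $\Sym(\bigoplus_lL_l)$. Put $R^J=H^0(C,\A^J)$ and $\overline V=\bigoplus_lV_l$. These objects are graded by $\Z^{a+1}$.

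\begin{lemma}\label{lem:degeneration}
For $J=J_1$ and for $J=J_2$ we have $k_{p,2}(X,L)\leq\dim K_{p,2}(R^J,\overline V)$.
\end{lemma}

\begin{proof}
The dimension of the cohomology of a filtered complex is at most that of the associated graded complex. We use this twice. First filter $R$ by order of vanishing along $C_0$. By \eqref{eq:standing}, the associated graded ring is
\[
R'=\bigoplus_{0\leq t\leq qa}R'_{q,t},\qquad R'_{q,t}=H^0(qL_0+t\delta).
\]

Next give $y_l$ a weight $w_l$. For $J_1$ take $w_l=l^2$. For $J_2$ take $w_0=w_a=0$ and $w_l=1$ otherwise. Each generator $y_iy_j$ of $J$ can be replaced by a monomial $y_{i'}y_{j'}$ of smaller weight with $i'+j'=i+j$. Hence, among the monomials with given $(q,t)$, the one outside $J$ is the unique one of least weight. Assign this weight to $R'_{q,t}$, and assign $w_l$ to $V_l$. The Koszul differential of $R'$ does not increase the total weight, and its weight-preserving part is the Koszul differential of $R^J$.
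\end{proof}

\subsection{Koszul cohomology and multilinear forms}
Let $\F_1,\dots,\F_n$ be globally generated bundles on $C$. We denote by $\Phi(\F_1,\dots,\F_n)$ the space of multilinear maps $\varphi:\prod_iH^0(\F_i)\to H^0(K)$ such that, for all $x\in C$,
\[
s_1(x)=\dots=s_n(x)=0\ \Longrightarrow\ \varphi(s_1,\dots,s_n)(x)=0.
\]
This says that the induced map $\bigotimes_i\M_{\F_i}\to K$ is zero, so it may be checked at general $x$. Let $\Phi^n(\F)$ be the space of alternating elements of $\Phi(\F,\dots,\F)$.

If $\F=\bigoplus_lL_l$, then $\Phi^n(\F)$ is multigraded. Its part of multidegree $\mathbf m=(m_0,\dots,m_a)$ consists of the elements of $\Phi(L_0,\dots,L_0,\dots,L_a,\dots,L_a)$, with $L_l$ repeated $m_l$ times, that alternate in each block.

\begin{lemma}\label{lem:forms}
Let $\A$ be one of the following sheaves of graded algebras, and put $\F=\A_1$:
\begin{enumerate}
\item[(i)] the symmetric algebra of a globally generated bundle with $H^1=0$;
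\item[(ii)] $\A^{J_1}$ or $\A^{J_2}$, where $d+e\geq2g+p$;
\item[(iii)] $\bigoplus_{q\geq0}\pi_*L^q$, where $e=0$ and $d\geq2g+p$.
\end{enumerate}
Then there is an injection $K_{p,2}(H^0(\A),H^0(\F))^*\hookrightarrow\Phi^n(\F)$. It is bijective in case {\rm(i)}, and it respects the multigrading when there is one.
\end{lemma}

\begin{proof}
Put $W=H^0(\F)$, and consider the Koszul complex of sheaves $\mathcal K^q=\wedge^{n-q}W\otimes\A_q$. The subbundle $\M_\F\subset W\otimes\O_C$ induces a locally split filtration of this complex, with quotients
\[
\wedge^{n-i}\M_\F\otimes(\wedge^{i-\bullet}\F\otimes\A_\bullet),\qquad0\leq i\leq n.
\]
The complex in parentheses is $\O_C$ for $i=0$ and is exact for $i=1$. For $i\geq2$ its only cohomology is a vector bundle $\T_i$ in degree one. Indeed, in case (i) it is exact. In case (ii) we use \eqref{eq:linear}, and in case (iii) the same property of the rational normal curve.

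Thus $\mathcal K^\bullet$ is exact in degrees $\geq2$. Moreover $\mathcal Z=\ker(\mathcal K^1\to\mathcal K^2)$ fits into an exact sequence
\[
0\to\mathcal Q\to\mathcal Z\to\mathcal H\to0,\qquad\mathcal Q=(\wedge^nW\otimes\O_C)/\wedge^n\M_\F,
\]
where $\mathcal H$ has a filtration with quotients $\wedge^{n-i}\M_\F\otimes\T_i$ for $2\leq i\leq n$. Since $H^1(C,\mathcal K^1)=0$, we have $K_{p,2}=H^1(C,\mathcal Z)$. By Serre duality $H^1(C,\mathcal Q)^*=\Phi^n(\F)$. In case (i) we are done, since $\mathcal H=0$. In the other cases it suffices to prove $H^1(C,\mathcal H)=0$.

In case (ii), $\T_i$ is a sum of line bundles $L^\alpha$ with $y^\alpha\in J$. Every generator $y_ly_{l'}$ of $J$ has $l+l'\geq2$, so $\mu^-(\T_i)\geq2(d+e)\geq4g+2p$. Apply Lemma \ref{lem:quotient} to $L_0$ and \eqref{eq:butler} to the other $L_l$. As $n-i\leq p$, this gives $\mu^-(\wedge^{n-i}\M_\F)\geq-g-2p$.

In case (iii), $\E$ is semistable. So $\T_i$ is the cohomology of a complex of semistable bundles of slope $id$, and it is zero or semistable of slope $id\geq4g+2p$. By \eqref{eq:butler}, $\mu^-(\wedge^{n-i}\M_\F)\geq-2p$.

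In both cases each nonzero quotient in the filtration of $\mathcal H$ has $\mu^-\geq3g$, so its $H^1$ vanishes.
\end{proof}

\section{Main Theorems}

We begin with the two vanishing results on curves.

\begin{lemma}\label{lem:span}
Let $A_1,\dots,A_n$ be base point free line bundles with $h^0(A_i)\geq u+i$ for all $i$, and let $U\subset C^{(u)}$ be dense and open. Then the subspaces $\bigotimes_iH^0(A_i-Z)$ with $Z\in U$ span $\bigotimes_iH^0(A_i)$. In particular, if $h^0(A_i)\geq g+i$ for all $i$, then $\Phi(A_1,\dots,A_n)=0$.
\end{lemma}

\begin{proof}
Take $u+n$ general points. Any $u$ of them form a divisor in $U$, and any $u+i$ of them impose independent conditions on $A_i$. If a nonempty set $\Gamma$ imposes independent conditions on $A$, then
\[
H^0(A)=\sum_{z\in\Gamma}H^0(A-\Gamma+z).
\]
Given $s_1\otimes\dots\otimes s_n$, write $s_n$ as a sum of sections, each vanishing at $u+n-1$ of the points. For each summand, write $s_{n-1}$ as a sum of sections, each vanishing at all but one of those $u+n-1$ points. Continuing down to $s_1$, we obtain a sum of tensors whose factors vanish at $u$ common points.

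For the last assertion take $u=g$ and $U=\{Z:H^0(K-Z)=0\}$.
\end{proof}

\begin{proposition}\label{prop:two}
Let $A$ be a line bundle of degree at least $2g+1$, let $B$ be nonspecial and base point free, and let $i,k\geq0$. If
\[
\deg A\geq2g-1+i+k+\min\big\{g,\ \max\{i,h^0(A-B)\}\big\},
\]
then $H^1(C,A\otimes\wedge^i\M_A\otimes\wedge^k\M_B)=0$.
\end{proposition}

\begin{proof}
Put $\eta=A-B$, $\epsilon=\deg\eta$, $r=h^0(\eta)$ and $j=\deg B-g-k$. If $j<0$, then $\wedge^k\M_B=0$, so assume $j\geq0$. The hypothesis reads
\[
\epsilon+j\geq g-1+i+\min\{g,\max\{i,r\}\}.
\]
We claim that a general $Z\in C^{(j)}$ satisfies
\begin{equation}\label{eq:claim}
H^1(\eta+Z-D)=0\quad\text{for all }D\in C^{(i)}.
\end{equation}
If $\epsilon+j\geq2g-1+i$, this holds for degree reasons. Otherwise $\epsilon+j\geq g-1+i+\max\{i,r\}$, and we consider
\[
\Omega=\{(D,G):D\in C^{(i)},\ G\in|K-\eta+D|\}.
\]
Stratify $C^{(i)}$ by $s=h^0(\eta-D)$. By Riemann--Roch, the fibre of $\Omega$ over $D$ has dimension $g-2-\epsilon+i+s$ when it is nonempty. The stratum $s=0$ has dimension at most $i$. A stratum with $s\geq1$ has dimension at most $r-s$, because the pairs $(D,D')$ with $D'\in|\eta-D|$ map finitely to $|\eta|$. Hence every component of $\Omega$ has dimension at most
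\[
g-2-\epsilon+i+\max\{i,r\}<j.
\]
So a general $Z$ is contained in none of the divisors $G$. This is \eqref{eq:claim}, by Serre duality.

By \eqref{eq:claim}, the bundle $\eta+Z$ is nonspecial, and it is $(i-1)$-very ample if $i\geq1$. Also $A-(\eta+Z)=B-Z$ is nonspecial, as $Z$ is general and $j\leq h^0(B)$. Therefore
\[
H^1(\wedge^i\M_A\otimes\eta(Z))=0,
\]
directly if $i=0$ and by Theorem \ref{thm:Rathmann} if $i\geq1$. By Lemma \ref{lem:quotient}, the bundle $A\otimes\wedge^i\M_A\otimes\wedge^k\M_B$ is a quotient of a sum of such bundles. Since $H^1$ is right exact on a curve, we are done.
\end{proof}

Together they give a slightly more precise form of Theorem \ref{thm:betti}(1).

\begin{proposition}\label{prop:general}
Assume that $L_C$ is nonspecial and base point free, that $p\geq0$ and $c\leq e$, and that
\begin{equation}\label{eq:H}
\min\big\{g,\ \max\{c-2,h^0(\delta)\}\big\}\leq e-c+1.
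\end{equation}
Then \eqref{eq:standing} and \eqref{eq:formula} hold.
\end{proposition}

\begin{proof}
The inequality $c\leq e$ says that $d+e\geq2g+1+p$. So \eqref{eq:standing} holds, and Lemma \ref{lem:forms}(ii) applies. Put $J=J_1$. By Lemmas \ref{lem:restriction} and \ref{lem:degeneration}, it suffices to show that the map
\begin{equation}\label{eq:inj}
K_{p,2}(R^J,\overline V)\to K_{p,2}(R_C,\overline V)
\end{equation}
is injective. Fix a multidegree $\mathbf m=(m_0,\dots,m_a)$ with $\sum m_l=n$, and put $m=n-m_0$.

\smallskip
\emph{Case 1: $m\geq c$.} We have $h^0(L_0)=g+n-c\geq g+m_0$, and $h^0(L_l)\geq g+n$ for $l\geq1$. List the copies of $L_0$ first. Lemmas \ref{lem:span} and \ref{lem:forms} then give $K_{p,2}(R^J,\overline V)_{\mathbf m}=0$.

\smallskip
\emph{Case 2: $m\leq c-1$.} Filter the kernel of $R^J\to R_C$ by the largest index of a variable occurring in a monomial. The quotients are the modules
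\[
N_l=\bigoplus_{\alpha\geq0,\ \beta\geq1}H^0(L_{l-1}^\alpha\otimes L_l^\beta),\qquad1\leq l\leq a.
\]
We show that $K_{p,2}(N_l,\overline V)_{\mathbf m}=0$. This is clear if $m_l=0$. Otherwise put
\[
A=L_l,\qquad B=L_{l-1},\qquad i=m_l-1,\qquad k=m_{l-1}.
\]
The spaces $V_{l'}$ with $l'\neq l-1,l$ act by zero on $N_l$. So, up to the factor $\bigotimes_{l'\neq l-1,l}\wedge^{m_{l'}}V_{l'}$, the Koszul complex of $N_l$ in multidegree $\mathbf m$ is the complex of global sections of
\[
\big(\wedge^{k-\alpha}H^0(B)\otimes B^\alpha\big)_{\alpha\geq0}\ \otimes\ \big(\wedge^{i+1-\beta}H^0(A)\otimes A^\beta\big)_{\beta\geq1}.
\]
The first factor is a right resolution of $\wedge^k\M_B$. The second is a right resolution of $A\otimes\wedge^i\M_A$, starting in degree one. All terms of the product have $H^1=0$. Hence the cohomology in degree two of the complex of global sections is $H^1(A\otimes\wedge^i\M_A\otimes\wedge^k\M_B)$.

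Now $A-B=\delta$, $i\leq c-2$ and $i+k\leq n-1$. Therefore
\[
\deg A\geq d+e\geq2g-1+i+k+(e-c+1),
\]
and the group vanishes by \eqref{eq:H} and Proposition \ref{prop:two}. So \eqref{eq:inj} is injective in every multidegree.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:betti}(1)]
We have $c\leq\gamma\leq e$. If $c\leq e-g+1$, then \eqref{eq:H} is clear. Otherwise $e-g+1<c\leq\lceil e/2\rceil$, which forces $e\leq2g-3$. Clifford's theorem gives
\[
h^0(\delta)\leq\lfloor e/2\rfloor+1\leq e-c+1.
\]
Also $c-2\leq e-c+1$, so \eqref{eq:H} holds again. Now apply Proposition \ref{prop:general} and Lemma \ref{lem:restriction}. The value of $h=\sum_{l\geq1}h^0(L_l)$ comes from Riemann--Roch.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:betti}(2)]
Put $p=d-2g+\gamma$. We take $\E=\O_C\oplus\delta^{-1}$ and $\pi_*L=L_0\oplus L_1$, where $L_0$ is any line bundle of degree $d$. The curve $C$ and the bundle $\delta$ are chosen below.

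By Lemma \ref{lem:forms}(i), $K_{p,2}(R,V)^*=\bigoplus_{k+m=n}\Phi_{k,m}$, where $\Phi_{k,m}$ is the part of $\Phi^n(L_0\oplus L_1)$ of bidegree $(k,m)$. For $k\geq2$ it contains $\Phi^k(L_0)\otimes\wedge^mV_1^*$. By the same lemma, the dimensions of these subspaces add up to the right side of \eqref{eq:formula}. The value of a form in such a subspace vanishes at $x$ as soon as its first $k$ arguments do. It therefore suffices to find an element of some $\Phi_{k,m}$ without this property.

\smallskip
\emph{Case 1: $e\leq2g-2$.} Here $\gamma=\lceil e/2\rceil\leq g-1$. Let $C$ be hyperelliptic with involution $\iota$, and let $H=w+\iota w$ be a reduced member of the $g^1_2$. Put $\delta=\gamma H$ if $e$ is even, and $\delta=\gamma H-w$ if $e$ is odd. Thus $V_1$ consists of rational sections of $L_0$ with poles bounded by $\gamma H$.

Choose general points $x_1,\dots,x_p$, and trivialize $L_0$ at them. For $s_1,\dots,s_{n-1}\in V_0$ and $s_n\in V_1$ put
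\[
\Delta(x)=\det\big(s_j(x),\ s_j(\iota x),\ s_j(x_1),\dots,s_j(x_p)\big)_{1\leq j\leq n}.
\]
This is a section of $L_0\otimes\iota^*L_0\otimes\O_C(\gamma H)\cong\O_C((d+\gamma)H)$. It vanishes at the $2g+2$ Weierstrass points and at the points $x_i$ and $\iota x_i$. Dividing by an equation of this divisor gives a section $\varphi(s_1,\dots,s_n)$ of
\[
(d+\gamma-g-1-p)H=(g-1)H\sim K.
\]
Clearly $\varphi\in\Phi_{n-1,1}$.

Since $\gamma\leq g-1$, we have $n\leq h^0(L_0)$. As $L_0$ is very ample, the points $x,\iota x,x_1,\dots,x_p$ impose independent conditions on $L_0$ for general $x$. So there are $s_1,\dots,s_{n-1}$ vanishing at $x$, and $s_n$ not vanishing at $x$, with $\Delta(x)\neq0$.

\smallskip
\emph{Case 2: $e\geq2g-1$.} Here $\gamma=e-g+1$. Let $C$ be any curve, and put $\delta=K+Y$ with $Y$ reduced of degree $i=e-2g+2$. Put $k=d-g=h^0(L_0)-1$, so that $n=k+i+1$.

Clifford's theorem gives $h^1(L_0-K)\leq g-2$. So the multiplication map $V_0\otimes H^0(K)\to H^0(L_0+K)$ is surjective, by Green's $H^0$-lemma \cite[(4.e.1)]{Green}. Choose a linear right inverse $t\mapsto\sum_\nu v_\nu\otimes\omega_\nu$ and a volume form $\det$ on $V_0$. Define
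\[
\varphi_0(s_1,\dots,s_k,t)=\sum_\nu\det(s_1,\dots,s_k,v_\nu)\,\omega_\nu.
\]
If $s_1,\dots,s_k$ is a basis of $H^0(L_0-x)$, then $\det(s_1,\dots,s_k,\cdot)$ is a nonzero multiple of evaluation at $x$. So $\varphi_0(s_1,\dots,s_k,t)(x)$ is a nonzero multiple of $t(x)$.

Contraction with the evaluations at the points of $Y$ is a surjection
\[
\wedge^{i+1}V_1\to H^0(L_1-Y)=H^0(L_0+K).
\]
For $x\notin Y$ it maps $\wedge^{i+1}H^0(L_1-x)$ into $H^0(L_0+K-x)$. Composing it with $\varphi_0$ gives the required element of $\Phi_{k,i+1}$.
\end{proof}

The case $e=0$ of Theorem \ref{thm:main} depends on what happens just outside the range of Lemma \ref{lem:span}.

\begin{lemma}\label{lem:rigid}
Let $n\geq3$, let $A_1,\dots,A_n,A'$ be line bundles of degree $2g-2+n$, and let $0\neq\varphi\in\Phi(A_1,\dots,A_n)$.
\begin{enumerate}
\item All the $A_l$ are isomorphic to one line bundle $A$, and $k_{p,2}(C,A)\neq0$.
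\item Let $0\to A_1\to\G\to A'\to0$ be exact. If $\varphi$ extends to an element of $\Phi(\G,A_2,\dots,A_n)$, then the sequence splits.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of the given line bundles $B$ is very ample, with $h^0(B)=g-1+n$. There is a dense open set $U\subset C^{(g-1)}$ of reduced divisors such that, for $Z\in U$ and general $x_1,\dots,x_n$, the following hold:
\begin{itemize}
\item $H^0(K-Z)$ is spanned by one form $\omega$, which is nonzero at every $x_i$;
\item $B-Z-x_1-\dots-x_n$ has no cohomology;
\item subtracting any $n-2$ of the $x_i$ from $B-Z$ leaves a base point free pencil.
\end{itemize}
The last condition comes from the general position theorem \cite[III.1]{ACGH}. It follows that $B-Z$ is nonspecial and base point free.

(1) Fix such $Z,x_1,\dots,x_n$. Let $\varphi_Z$ be the restriction of $\varphi$ to $\prod_lH^0(A_l-Z)$. It takes values in $\C\omega$. Choose a basis $s_{l,1},\dots,s_{l,n}$ of $H^0(A_l-Z)$ with $s_{l,i}(x_{i'})=0$ for $i'\neq i$. If some index $i$ is missing from $(i_1,\dots,i_n)$, then $\varphi(s_{1,i_1},\dots,s_{n,i_n})$ vanishes at $x_i$ and so is zero. For a permutation $\sigma$ write
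\[
\varphi(s_{1,\sigma(1)},\dots,s_{n,\sigma(n)})=\lambda_\sigma\omega.
\]

For general $x$, the sections
\[
t_1=s_{1,1}-\frac{s_{1,1}}{s_{1,2}}(x)\,s_{1,2},\qquad
t_l=s_{l,l}-\frac{s_{l,l}}{s_{l,1}}(x)\,s_{l,1}\quad(2\leq l\leq n)
\]
all vanish at $x$. Hence $\varphi(t_1,\dots,t_n)=0$. Only two permutations occur in the expansion, and we obtain the identity of rational functions
\begin{equation}\label{eq:ratio}
\lambda_{\mathrm{id}}+\frac{s_{1,1}}{s_{1,2}}\cdot\frac{s_{2,2}}{s_{2,1}}\,\lambda_{(12)}=0.
\end{equation}
Renumbering the points and the arguments gives the analogous identity for every permutation and every pair of arguments.

By Lemma \ref{lem:span} with $u=g-1$, some $Z\in U$ has $\varphi_Z\neq0$. We may assume $\lambda_{\mathrm{id}}\neq0$. Then \eqref{eq:ratio} shows that $s_{1,1}/s_{1,2}$ and $s_{2,1}/s_{2,2}$ are proportional. These functions define the base point free pencils $|A_l-Z-x_3-\dots-x_n|$ for $l=1,2$. Hence $A_1\cong A_2$, and likewise $A_1\cong A_l$ for all $l$.

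Identify all the $A_l$ with $A$, and choose $s_{l,i}$ independent of $l$. The identities \eqref{eq:ratio} now say that $\varphi_Z$ is alternating, for every $Z\in U$. By Lemma \ref{lem:span}, $\varphi$ is alternating. So $k_{p,2}(C,A)\neq0$ by Lemma \ref{lem:forms}(i).

(2) Let $\psi$ extend $\varphi$. After antisymmetrizing, we may assume that $\psi$ alternates in its last $n-1$ arguments. Fix $Z\in U$ with $\varphi_Z\neq0$. Then $\varphi_Z$ is a volume form on $W=H^0(A-Z)$ with values in $\C\omega$. So there is a unique linear map $\rho:H^0(\G(-Z))\to W$ with
\[
\psi(s,w_2,\dots,w_n)=\varphi(\rho(s),w_2,\dots,w_n)\qquad\text{for all }w_i\in W,
\]
and $\rho$ is the identity on $W$.

Suppose that $s$ vanishes at a general point $x$. Taking for $w_2,\dots,w_n$ a basis of $H^0(A-Z-x)$ makes the left side zero, so $\rho(s)$ vanishes at $x$. The bundle $\G(-Z)$ is globally generated, and we have shown that the map $H^0(\G(-Z))\otimes\O_C\to A(-Z)$ defined by $\rho$ kills $\M_{\G(-Z)}$. It therefore induces a retraction $\G(-Z)\to A(-Z)$.
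\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Any minimal section can serve as $C_0$, so Lemma \ref{lem:restriction} gives the ``only if'' part. Conversely, assume that $N_p$ holds on every minimal section. The hypothesis says that $c\leq e/2+1$. By Theorem \ref{thm:betti}(1), we have $k_{i,2}(X,L)=0$ for $i<p$, and also for $i=p$ unless $e=2c-2$. By Lemma \ref{lem:restriction}, it remains to prove that $k_{p,2}(X,L)=0$ when $e=2c-2$.

\smallskip
\emph{Case 1: $c\geq2$.} By Lemma \ref{lem:secant}, $C$ is not hyperelliptic and $0<e<2g-2$. So Clifford's inequality for $\delta$ is strict, and $h^0(\delta)\leq e/2=e-c+1$. Also $c\leq e$ and $c-2\leq e-c+1$. Proposition \ref{prop:general} gives the vanishing.

\smallskip
\emph{Case 2: $c=1$ and $e=0$.} All the $L_l$ have degree $2g-2+n$, and $n\geq3$. Suppose that $k_{p,2}(X,L)\neq0$.

By Lemma \ref{lem:degeneration}, $K_{p,2}(R^{J_2},\overline V)_{\mathbf m}\neq0$ for some $\mathbf m$. Every quadratic monomial outside $J_2$ involves $y_0$ or $y_a$, so $m_0>0$ or $m_a>0$. By Lemmas \ref{lem:forms} and \ref{lem:rigid}(1), one of $L_0$ and $L_a$ fails $N_p$. This is a contradiction if $\delta\cong\O_C$. It is also a contradiction if
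\begin{equation}\label{eq:ext}
0\to\O_C\to\E\to\mathfrak e\to0
\end{equation}
splits, since $L_a$ is then the restriction of $L$ to a second minimal section. So we may assume that $\delta\not\cong\O_C$ and that \eqref{eq:ext} does not split.

By Lemma \ref{lem:forms}(iii) there is a nonzero $\varphi\in\Phi^n(\pi_*L)$. Put $\F^l=\pi_*(L-lC_0)$, so that $\F^l/\F^{l+1}=L_l$ and $\F^{a+1}=0$. Since $H^1(\F^l(-x))=0$ for all $l$ and $x$, a section of a quotient $\F^{l'}/\F^l$ that vanishes at $x$ lifts to a section of $\F^{l'}$ that vanishes at $x$.

Let $t$ be the largest value of $l_1+\dots+l_n$ for which $\varphi$ is nonzero on $\prod_iH^0(\F^{l_i})$. For each tuple with sum $t$, the form $\varphi$ induces an element of $\Phi(L_{l_1},\dots,L_{l_n})$. Fix a tuple for which this element is nonzero. By Lemma \ref{lem:rigid}(1), the $L_{l_i}$ are isomorphic and fail $N_p$. In particular $l_1\geq1$. Put $\G=\F^{l_1-1}/\F^{l_1+1}$, an extension of $L_{l_1-1}$ by $L_{l_1}$.

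We claim that $\varphi$ induces an element of $\Phi(\G,L_{l_2},\dots,L_{l_n})$. It vanishes for the tuple $(l_1+1,l_2,\dots,l_n)$, by the choice of $t$. We must show that it also vanishes for each tuple $(l_1-1,l_2,\dots,l_i+1,\dots,l_n)$ with $i\geq2$ and $l_i<a$. Such a tuple has sum $t$. As $n\geq3$, it involves both $L_{l_1-1}$ and some $L_{l_{i'}}\cong L_{l_1}$. These two bundles are not isomorphic, because $\delta\not\cong\O_C$. So the induced form is zero by Lemma \ref{lem:rigid}(1), and the claim follows.

By Lemma \ref{lem:rigid}(2), the extension $\G$ splits. But $\G$ is a twist of $\Sym^u\E/\Sym^{u-2}\E$, where $u=a-l_1+1\geq1$ and $\Sym^{-1}\E=0$. Let $\sigma$ be the section of $\E$ in \eqref{eq:ext}. A change of local frame $v\mapsto\lambda(v+\xi\sigma)$ sends $v^u$ to $\lambda^u(v^u+u\xi\sigma v^{u-1})$ modulo $\sigma^2$. So the extension class of $\G$ in $H^1(\delta)$ is $u$ times that of \eqref{eq:ext}, and it is nonzero. This contradiction completes the proof.
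\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:conj}]
Combine Theorems \ref{thm:main} and \ref{thm:GL}.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:allp}]
One direction is Lemma \ref{lem:restriction}. Assume that $N_p$ holds on the minimal sections. By Lemma \ref{lem:secant}, either $c\leq0$ or $2c\leq3g-1-d\leq e+2$. In both cases Theorem \ref{thm:main} applies.
\end{proof}

\section{Open questions and Conjectures}

The range in Theorem \ref{thm:betti} is optimal for every $e$. We do not know whether the same is true of Theorem \ref{thm:main}, because in the examples of Theorem \ref{thm:betti}(2) both $X$ and $C_0$ fail $N_p$.

Some lower bound on $d$ is certainly needed. Let $1\leq e<p$, and let $C$ be a general curve of large genus. Take $\pi_*L=L_0\oplus L_1$, where $L_0$ is general of degree $d=2g+p-e$, and $L_1=K+D$ with $D$ effective of degree $p+2$. Then $L_0$ satisfies $N_p$, by the generic secant theorem of Farkas and Kemeny \cite{FK}. On the other hand $L$ fails $N_p$, since the Koszul complex of $L_1$ is a direct summand of that of $L$. So the bound $2g+p-e/2$ in Theorem \ref{thm:main} is optimal for $e=1$ and $e=2$. For $e\geq3$ a gap remains.

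\begin{question}
Let $e\geq3$ and $d\geq\max\{2g+1,\,2g+1+p-e\}$. If $L_C$ satisfies $N_p$, does $L$ satisfy $N_p$?
\end{question}

\end{document}
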